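# Quantum cluster algebra structures on quantum Grassmannians and their quantum Schubert cells: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Grabowski and Launois that $\mathbb K_q[\mathrm{Gr}(2,n)]$, its quantum Schubert cells, and $\mathbb K_q[\mathrm{Gr}(3,n)]$ for $n=6,7,8$ are quantum cluster algebras. The proof uses no computer calculation, no categorification and no classical version of the theorem. It applies to all Grassmannians and their Schubert cells, over any field, and $q$ may be a root of unity.

## 1. Introduction

Grassmannians supply some of the basic examples of cluster algebras. Scott [Sc] constructed a cluster structure on $\mathbb C[\mathrm{Gr}(k,n)]$ and showed that, for $2\le k\le n/2$, it has finite type exactly for $\mathrm{Gr}(2,n)$, $\mathrm{Gr}(3,6)$, $\mathrm{Gr}(3,7)$ and $\mathrm{Gr}(3,8)$.

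Grabowski and Launois [GL1] quantized these cases. They proved that the corresponding quantum Grassmannians are quantum cluster algebras of types $A_{n-3}$, $D_4$, $E_6$ and $E_8$, and that the quantum Schubert cell of a partition $(t,s)$ is one of type $A_{s-1}$. Their method is to find every quantum cluster variable, by computer when $k=3$.

Two later proofs treat all Grassmannians when $q$ is an indeterminate. The first [GL2] lifts the structure on quantum matrices that Geiß, Leclerc and Schröer [GLS] obtained by categorification. The second, by Jensen, King and Su [JKS], combines a categorification with the theory of maximal weakly separated collections, a flatness theorem and Scott's theorem. Quantum Schubert cells are also covered by the theory of quantum nilpotent algebras of Goodearl and Yakimov [GY1, GY2].

Here we prove the theorems of [GL1], with the same seeds and the same hypotheses on $\mathbb K$ and $q$, by one argument valid for all $k$ and $n$ (Section 3). The Schubert cells follow by dehomogenisation (Section 4). We assume only the foundations of quantum cluster algebras, up to the Laurent phenomenon, and standard facts about quantum minors.

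After checking that the initial seed is compatible, we prove two inclusions. First, every quantum Plücker coordinate is a cluster variable. No mutated quiver has to be computed for this, because compatibility forces the relevant Plücker relations to be exchange relations. Second, the lowest term of any homogeneous element of the cluster algebra is indexed by a plane partition. Products of Plücker coordinates already account for all these lowest terms, so the two algebras are equal. This second step (Proposition 5) replaces the enumeration in [GL1] and the general theory used in the later proofs.

Several ingredients come from earlier work. In the commutative setting, Rietsch and Williams [RW] and Shen and Weng [SW] obtain plane partitions from this seed by tropicalising a superpotential. Our contribution is to derive the inequalities directly from Laurent expansions. The mutation sequence in Proposition 4 is the cyclic shift used classically in [FWZ, §6.7]. Formulas (5) and (8) appear in [JKS], and we derive them directly. The idea of recovering an exchange matrix from quasi-commutation data and a grading is used in [GY1].

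## 2. Recollections on quantum cluster algebras

Let $\mathbb K$ be any field and let $q\in\mathbb K^\times$ have a fixed square root in $\mathbb K$. We write $[\alpha,\beta]$ for an interval of integers, empty if $\beta<\alpha$.

### 2.1. Quantum seeds

We follow Berenstein and Zelevinsky [BZ]. Let $V$ be a finite ordered set of indices, each either *mutable* or *frozen*, and let $e_v$ be the standard basis of $\mathbb Z^V$. A *quantum seed* consists of non-zero elements $x_v$ ($v\in V$) of a skew-field over $\mathbb K$, a skew-symmetric integer matrix $L$, and a matrix $B$ with a column $b_v\in\mathbb Z^V$ for each mutable $v$. Put $\Lambda(a,a')=a^TLa'$. We require that $x_vx_w=q^{L_{vw}}x_wx_v$, that the ordered Laurent monomials in the $x_v$ be linearly independent, and that $B$ and $L$ be *compatible*:
$$\Lambda(b_v,e_w)=2\delta_{vw}.\tag{1}$$
The *quantum torus* $\mathcal T$ of the seed has the basis
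$$M(a)=q^{\frac12\sum_{v<w}a_va_wL_{wv}}\prod_v x_v^{a_v},\qquad\text{with}\qquad M(a)M(a')=q^{\Lambda(a,a')/2}M(a+a').$$
The *support* of $z\in\mathcal T$ is the set of exponents $a$ occurring in $z$.

Put $b_v^\pm=-e_v+\max(\pm b_v,0)$, the maximum being taken entrywise. *Mutation* at $v$ replaces $x_v$ by
$$x_v'=M(b_v^+)+M(b_v^-)\tag{2}$$
and replaces $(B,L)$ by $(B',E^TLE)$. Here $E$ is the involution sending $e_v$ to $b_v^+$ and fixing the other $e_w$. The matrix $B'$ is the usual mutation of $B$, and equals $EBF$ for an invertible matrix $F$ [BZ, §3]. Mutation is an involution on quantum seeds. The *quantum cluster algebra* $\mathcal A$ is generated by the variables of all seeds obtained by iterated mutation. Frozen variables are not inverted.

If $W$ is an integer matrix with $WB=0$, we can grade $\mathcal T$ by giving $M(a)$ the degree $Wa$. Then $x_v'$ is homogeneous, and the new matrix of degrees $WE$ satisfies $(WE)B'=0$. Thus all cluster variables are homogeneous.

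### 2.2. Laurent expansions

The *quantum Laurent phenomenon* [BZ, Corollary 5.2] states that $\mathcal A$ lies in the quantum torus of each of its seeds. It is proved over $\mathbb Z[q^{\pm1/2}]$ with $q$ an indeterminate. It follows over $\mathbb K$, because the specialised Laurent polynomials satisfy the exchange relations, which determine the cluster variables recursively.

We need two standard consequences; compare [BZ, Lemma 5.6] and [FZ, Proposition 11.2].

**Lemma 1.** *Expand $z\in\mathcal A$ in any seed, and let $a\in\operatorname{supp}z$.*

*(a) If $f$ is frozen, then $a_f\ge0$.*

*(b) Let $v$ be mutable, and suppose that $a-sb_v\notin\operatorname{supp}z$ for all integers $s>0$. Then $a+sb_v\in\operatorname{supp}z$ for some integer $s\ge-a_v$.*

*Proof.* For mutable $v$, the Laurent phenomenon gives $z=\sum_{r\in\mathbb Z}C_r(x_v')^r$, where the $C_r$ are Laurent polynomials in the $x_w$ with $w\ne v$. Let $z_r$ be the part of $z\in\mathcal T$ of degree $-r$ in $x_v$. The element $x_v'$ is homogeneous of degree $-1$ in $x_v$. Multiplying on the right by a high power of it and comparing degrees, we get
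$$z_r=C_r(x_v')^r.$$

(a) Let $\nu$ denote the least exponent of $x_f$ in a non-zero element of $\mathcal T$. It is additive on products, and $\nu(x_v')=0$. Hence $\nu(z)=\min_r\nu(C_r)$, which is the least exponent of $x_f$ in the expansion of $z$ in the mutated seed. So $\nu(z)$ is independent of the seed. A cluster variable has $\nu\ge0$ in a seed containing it, and this inequality passes to sums and products.

(b) If $a_v\ge0$, take $s=0$. Otherwise put $r=-a_v>0$. The terms of $z$ on the line $a+\mathbb Zb_v$ add up to $C(x_v')^r$, where $C\ne0$ is the part of $C_r$ on a parallel line. The two extreme exponents of $(x_v')^r$ differ by $rb_v$, and extreme terms do not cancel in a product. So the extreme exponents of $z$ on the line differ by $sb_v$ with $s\ge r$. By hypothesis the first of them is $a$. ∎

## 3. Quantum Grassmannians

Let $1\le k<n$. The quantum matrix algebra $\mathbb K_q[\mathrm M(k,n)]$ is generated by the entries of a $k\times n$ matrix $(X_{ij})$, each $2\times2$ submatrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of which satisfies
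$$ab=qba,\quad ac=qca,\quad bd=qdb,\quad cd=qdc,\quad bc=cb,\quad ad-da=(q-q^{-1})bc.$$
Its subalgebra $\mathbb K_q[\mathrm{Gr}(k,n)]$ is generated by the quantum Plücker coordinates
$$\Delta^I=\sum_{\sigma\in S_k}(-q)^{l(\sigma)}X_{1i_{\sigma(1)}}\cdots X_{ki_{\sigma(k)}},\qquad I=\{i_1<\dots<i_k\}\subseteq[1,n].$$

We use three standard facts. The identities among them hold over $\mathbb Z[q^{\pm1}]$, and hence for all $\mathbb K$ and $q$.

**(Q1)** The algebra $\mathbb K_q[\mathrm M(k,n)]$ is a noetherian domain, and the ordered monomials in the $X_{ij}$, listed row by row, form a basis (see [BG]). Each relation reorders two generators up to a non-zero scalar and a lexicographically smaller term, so leading exponents add under multiplication. The leading monomial of $\Delta^I$ is $X_{1i_1}\cdots X_{ki_k}$.

**(Q2)** Two $k$-subsets $I,J$ are *weakly separated* if, possibly after interchanging them, $J\setminus I=J'\sqcup J''$ with $J'<I\setminus J<J''$ elementwise. Put $c(I,J)=-c(J,I)=|J''|-|J'|$. Then $\Delta^I\Delta^J=q^{c(I,J)}\Delta^J\Delta^I$ [LZ].

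**(Q3)** Let $H$ be a $(k-2)$-subset, let $p_1<p_2<p_3<p_4$ lie outside $H$, and write $H_{ij}=H\cup\{p_i,p_j\}$. The three-term quantum Plücker relation (see [KLR] or [JKS, §8]) is
$$\Delta^{H_{13}}\Delta^{H_{24}}=q^{-1}\Delta^{H_{12}}\Delta^{H_{34}}+q\,\Delta^{H_{14}}\Delta^{H_{23}}.$$

The definition in (Q2) shows that $I$ and $J$ are weakly separated whenever
$$I\setminus J\text{ lies in an interval that is contained in }I\text{ or disjoint from }J.\tag{3}$$

### 3.1. The quantum Grassmannians $\mathbb K_q[\mathrm{Gr}(k,n)]$

#### 3.1.1. The initial seed

Let $V$ consist of a symbol $\varnothing$ and the boxes $(i,j)$ of a $k\times(n-k)$ rectangle. We read $(i,0)$ and $(0,j)$ as $\varnothing$. The $n$ frozen indices are $\varnothing$ and the boxes in the last row or column. Put
$$I_{ij}=[1,k-i]\cup[k-i+j+1,\,k+j],\qquad I_\varnothing=[1,k].$$
These sets are pairwise weakly separated, by (3) with $I$ the set having the shorter first interval. Take $x_v=\Delta^{I_v}$, $L_{vw}=c(I_v,I_w)$ and
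$$b_{ij}=e_{i-1,j}+e_{i,j-1}+e_{i+1,j+1}-e_{i+1,j}-e_{i,j+1}-e_{i-1,j-1}.\tag{4}$$
The arrows of the quiver thus point right, down and diagonally up-left, with one more arrow $\varnothing\to(1,1)$. For $k=2,3$ these are the seeds of [GL1]. For example, the labels for $\mathrm{Gr}(3,6)$ are $I_\varnothing=123$ and the following, with the mutable ones in bold:
$$\begin{matrix}\mathbf{124}&\mathbf{125}&126\\ \mathbf{134}&\mathbf{145}&156\\ 234&345&456\end{matrix}$$

Define two linear maps $R,D$ from $\mathbb Z^V$ to integer arrays of size $k\times(n-k)$. Both kill $e_\varnothing$. The array $R(e_{ij})$ is the indicator of the rectangle $[1,i]\times[1,j]$, and $D(e_{ij})$ is the indicator of the diagonal $\{(i,j),(i-1,j-1),\dots\}$. Let $W$ be the matrix whose columns are the indicator vectors in $\mathbb Z^n$ of the sets $I_v$.

**Proposition 2.** *These data form a quantum seed. Moreover, the columns of $B$ span $\ker W$ over $\mathbb Q$.*

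*Proof.* For $a\in\mathbb N^V$, the exponent of $X_{k-i+1,\,k-i+1+j}$ in the leading monomial of $\prod x_v^{a_v}$ is $\sum_{i'\ge i}a_{i'j}$. These numbers and the total degree determine $a$. So the monomials in the $x_v$ are linearly independent, and hence so are the Laurent monomials.

Next we compute $L$. For weakly separated $I,J$, put $\varphi(s)=|I\cap[1,s]|-|J\cap[1,s]|$. In the situation of (Q2), $\varphi$ falls from $0$ to $-|J'|$, rises to $|J''|$ and returns to $0$. Therefore $c(I,J)=\max\varphi-\max(-\varphi)$.

Take $I=I_{ij}$ and $J=I_{i'j'}$. The function $\varphi$ cannot rise at an element of $J$ and cannot fall elsewhere. So $\max\varphi$ is the larger of $0$ and
$$\varphi(k-i'+j')=\min\bigl(i',\,j',\,\max(i'-i,\,j'-j)\bigr),$$
where we used $|I_{ij}\cap[1,s]|=\min(s,k,\max(k-i,s-j))$. Thus $\max\varphi$ counts the boxes of $D(e_{i'j'})$ outside $R(e_{ij})$. Writing $\langle\ ,\ \rangle$ for the dot product and $\mathbf 1$ for the array of ones, we obtain
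$$L_{vw}=\langle D(e_w),\mathbf 1-R(e_v)\rangle-\langle D(e_v),\mathbf 1-R(e_w)\rangle.\tag{5}$$

Let $\varepsilon_{ij}$ be the indicator of a single box. For mutable $v=(i,j)$, formula (4) gives
$$R(b_v)=\varepsilon_{i+1,j+1}-\varepsilon_{ij},\qquad D(b_v)=\varepsilon_{ij}-\varepsilon_{i+1,j}-\varepsilon_{i,j+1}+\varepsilon_{i+1,j+1}.\tag{6}$$
The entries of $b_v$ sum to zero, as do those of $D(b_v)$. Hence
$$\Lambda(b_v,e_w)=-\langle D(e_w),R(b_v)\rangle+\langle D(b_v),R(e_w)\rangle=\delta_{vw}+\delta_{vw},$$
which is (1).

Finally, the indicator of $I_{ij}$ is $1_{[1,k-i]}+1_{[1,k+j]}-1_{[1,k+j-i]}$. The combination (4) annihilates any function of $i$ alone, of $j$ alone or of $j-i$ alone, so $WB=0$. The labels include all $k$-subsets of $[1,k+1]$ and all sets $[1,k-1]\cup\{k+j\}$, so $W$ has rank $n$. By (1), $B$ has rank $|V|-n$. Its columns therefore span $\ker W$. ∎

From now on $\mathcal A$ is the quantum cluster algebra of this seed. We grade it by giving every initial variable degree one.

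#### 3.1.2. The quantum Plücker coordinates

Call a seed of $\mathcal A$ a *Plücker seed* if

- its variables are Plücker coordinates of degree one, with pairwise weakly separated labels;
- its matrix $L$ is given by $c$;
- the columns of its matrix $B$ span $\ker W$ over $\mathbb Q$, where $W$ is the matrix of indicator vectors of its labels.

The initial seed is a Plücker seed. We index the variables of such a seed by their labels.

**Proposition 3.** *Suppose that $H_{13},H_{12},H_{23},H_{34},H_{14}$ are labels of a Plücker seed, and that $H_{24}$ is weakly separated from all its labels except $H_{13}$. Then $H_{13}$ is mutable, and mutation there gives a Plücker seed with $H_{24}$ in place of $H_{13}$.*

*Proof.* We have $c(H_{12},H_{34})=2$, $c(H_{14},H_{23})=0$ and
$$c(H_{12},H_{13})=c(H_{13},H_{14})=c(H_{13},H_{23})=c(H_{13},H_{34})=1.$$
We claim that every label $Z\ne H_{13}$ satisfies
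$$c(H_{12},Z)+c(H_{34},Z)=c(H_{14},Z)+c(H_{23},Z)=c(H_{13},Z)+c(H_{24},Z).\tag{7}$$
These integers do not depend on $q$, so for this claim we may take $q$ to be an indeterminate. The two products on the right of (Q3) are linearly independent, since conjugation by $\Delta^{H_{13}}$ scales them differently. All three products in (Q3) are eigenvectors for conjugation by $\Delta^Z$. Their eigenvalues must therefore agree, which proves (7).

By the values of $c$ listed above, (Q3) can be rewritten as
$$\Delta^{H_{24}}=M(e_{H_{12}}+e_{H_{34}}-e_{H_{13}})+M(e_{H_{14}}+e_{H_{23}}-e_{H_{13}}).\tag{8}$$
Let $u=e_{H_{12}}+e_{H_{34}}-e_{H_{14}}-e_{H_{23}}$. Then $\Lambda(u,e_{H_{13}})=2$, and (7) gives $\Lambda(u,e_Z)=0$ for every other label $Z$. Since $Wu=0$, the vector $u$ is a rational combination of the columns of $B$. Reading off the coefficients with (1), we find that $H_{13}$ is mutable and that $u=b_{H_{13}}$. So (8) is the exchange relation (2).

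The new variable has degree one by (8), and the new matrix $L$ is given by $c$ by (7). The new matrix of indicator vectors is $WE$, whose kernel is spanned by the columns of $EBF$. ∎

**Proposition 4.** *Every $k$-subset $I$ of $[1,n]$ is a label of some Plücker seed.*

*Proof.* For $1\le s\le n+1$, put $P_s=I\cap[1,s-1]$. Let $\mathcal G_s$ be the set of $k$-subsets $J$ with $J\cap[1,s-1]=P_s$, so that $\mathcal G_{s+1}\subseteq\mathcal G_s$. Let $\mathcal C_s\subseteq\mathcal G_s$ consist of the sets of the form
$$J=P_s\cup[s,\alpha]\cup[\beta,\gamma],$$
where both intervals lie in $[s,n]$ and may be empty. Then $\mathcal C_1$ is the set of initial labels and $\mathcal C_{n+1}=\{I\}$. By (3), the members of $\mathcal C_s$ are pairwise weakly separated.

Call $J$ *inner*, and write $J=J(\alpha,\gamma)$, if $s\le\alpha$ and $\alpha+1<\beta\le\gamma<n$. Here $\beta$ is determined by $|J|=k$. Any other member of $\mathcal C_s$ meets $[s,n]$ in an interval or in the complement of one. By (3), it is weakly separated from all of $\mathcal G_s$.

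We prove by induction on $s$ that *some Plücker seed has all of $\mathcal C_s$ among its labels, and has all its other labels weakly separated from all of $\mathcal G_s$.* For $s=1$ take the initial seed. Suppose we have such a seed for some $s\le n$.

If $s\in I$, then $\mathcal C_{s+1}$ consists of the members of $\mathcal C_s$ containing $s$. These include all the inner members, so the same seed works for $s+1$.

If $s\notin I$, we replace each inner set $J=J(\alpha,\gamma)$ by
$$J^+=P_s\cup[s+1,\alpha+1]\cup[\beta+1,\gamma+1],$$
in increasing lexicographic order of $(\alpha,\gamma)$. This will complete the induction, because $\mathcal C_{s+1}$ consists of the sets $J^+$ and some non-inner members of $\mathcal C_s$.

We check that Proposition 3 applies to each replacement, with
$$H=P_s\cup[s+1,\alpha]\cup[\beta+1,\gamma],\qquad(p_1,p_2,p_3,p_4)=(s,\alpha+1,\beta,\gamma+1).$$
Then $H_{13}=J$ and $H_{24}=J^+$. Each of the other four sets is either a non-inner member of $\mathcal C_s$ or is given by
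$$H_{12}=J(\alpha+1,\gamma),\quad H_{14}=J(\alpha,\gamma+1),\quad H_{34}=J(\alpha-1,\gamma)^+,\quad H_{23}=J(\alpha,\gamma-1)^+.$$
By our choice of order, all four are labels when $J$ is reached.

It remains to check weak separation. The set $J^+$ lies in $\mathcal G_s$, which deals with the labels that are never replaced. It lies in $\mathcal C_{s+1}$, which deals with the labels already produced. A label $J'=P_s\cup[s,\alpha']\cup[\beta',\gamma']$ to be replaced later has $\alpha'>\alpha$ or $\gamma'>\gamma$. In the first case $J^+\setminus J'$ lies in $[\beta+1,\gamma+1]\subseteq J^+$. In the second it lies in $[\alpha'+1,\beta'-1]$, which is disjoint from $J'$. In both cases (3) applies. ∎

#### 3.1.3. Lowest terms

We now expand elements of $\mathcal A$ in the initial seed. List the boxes row by row, and order arrays by their entries in the *last* box where they differ. This total order is compatible with addition.

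The map $R$ is injective on the exponents of any fixed degree $d$. For non-zero $z\in\mathcal A_d$, define
$$\operatorname{low}(z)=\min\{R(a):a\in\operatorname{supp}z\}.$$
Then $\operatorname{low}(zz')=\operatorname{low}(z)+\operatorname{low}(z')$. For example, for $\mathrm{Gr}(2,4)$ the two terms of $\Delta^{24}$ give the arrays $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, and the first is the lower.

Let $\Pi_d$ be the finite set of *plane partitions* bounded by $d$. These are the arrays with entries in $[0,d]$ that weakly decrease along rows and down columns.

**Proposition 5.** *If $0\ne z\in\mathcal A_d$, then $\operatorname{low}(z)\in\Pi_d$.*

*Proof.* Write $\pi=\operatorname{low}(z)=R(g)$ with $g\in\operatorname{supp}z$, and extend $\pi$ by zero beyond the last row and column. We must show that the numbers
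$$d-\pi_{11}=g_\varnothing,\qquad \pi_{ij}-\pi_{i,j+1}=\sum_{i'\ge i}g_{i'j},\qquad \pi_{ij}-\pi_{i+1,j}=\sum_{j'\ge j}g_{ij'}$$
are non-negative. Lemma 1(a) settles those involving only frozen indices.

Each remaining sum is $g_{v_1}+\dots+g_{v_r}$, where $v_1,\dots,v_r$ are consecutive boxes down a column or along a row, and only $v_r$ is frozen. By (4), the vector $b_{v_t}$ has entry $-1$ at $v_{t+1}$ and entry $0$ at $v_{t+2},\dots,v_r$. We construct $a^1,\dots,a^r\in\operatorname{supp}z$ such that
$$a^t\in g+\mathbb Zb_{v_1}+\dots+\mathbb Zb_{v_{t-1}}\qquad\text{and}\qquad a^t_{v_t}\le g_{v_1}+\dots+g_{v_t}.$$

Start with $a^1=g$, and suppose that $a^t$ has been found, with $t<r$. For $s>0$, formula (6) shows that the last non-zero entry of $R(a^t-sb_{v_t})-\pi$ is $-s$, in the box $v_t+(1,1)$. So $a^t-sb_{v_t}\notin\operatorname{supp}z$, by the minimality of $\pi$. Lemma 1(b) now gives $s\ge-a^t_{v_t}$ such that $a^{t+1}=a^t+sb_{v_t}$ lies in $\operatorname{supp}z$. It satisfies
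$$a^{t+1}_{v_{t+1}}=g_{v_{t+1}}-s\le g_{v_{t+1}}+a^t_{v_t},$$
as required.

Since $v_r$ is frozen, Lemma 1(a) gives $0\le a^r_{v_r}\le g_{v_1}+\dots+g_{v_r}$. ∎

**Theorem 6.** *For all $1\le k<n$, the quantum Grassmannian $\mathbb K_q[\mathrm{Gr}(k,n)]$ equals the quantum cluster algebra $\mathcal A$.*

*Proof.* Let $G_d$ be the span of the products of $d$ Plücker coordinates. By Proposition 4, $G_d\subseteq\mathcal A_d$. By Gaussian elimination, a subspace of $\mathcal A_d$ on which $\operatorname{low}$ takes exactly $N$ values has dimension $N$. Proposition 5 therefore gives $\dim\mathcal A_d\le|\Pi_d|$, and $\mathcal A_d=0$ for $d<0$.

The set $\Pi_1$ consists of the indicators of the $\binom nk$ Young diagrams in the rectangle. By (Q1), $\dim G_1=\binom nk$. So $\operatorname{low}$ takes every value in $\Pi_1$ on $G_1$.

Any $\pi\in\Pi_d$ is a sum of $d$ elements of $\Pi_1$, namely the indicators of the sets $\{\pi\ge t\}$ for $1\le t\le d$. Taking products, we see that $\operatorname{low}$ takes every value in $\Pi_d$ on $G_d$. Hence $\dim G_d=|\Pi_d|$ and $G_d=\mathcal A_d$. ∎

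**Remark 7.** The equality also holds over $\mathbb Z[q^{\pm1/2}]$ with $q$ an indeterminate; the version over $\mathbb C[q^{\pm1/2}]$ is described as expected in [JKS, §1]. Indeed, consider the finite matrix expressing the products of $d$ Plücker coordinates in the basis $M(a)$. By the proof above, it has rank $|\Pi_d|$ over every residue field of this domain. Its cokernel is therefore locally free, so $\mathcal T/G_d$ is torsion-free. The submodule $\mathcal A_d/G_d$ is torsion by Theorem 6 over $\mathbb Q(q^{1/2})$, and hence is zero.

### 3.2. The quantum Grassmannians $\mathbb K_q[\mathrm{Gr}(2,n)]$ and $\mathbb K_q[\mathrm{Gr}(3,n)]$, $n=6,7,8$

A quantum cluster algebra has a given Dynkin type if the mutable part of its quiver is mutation-equivalent to an orientation of that diagram.

**Theorem 8.** *The algebras $\mathbb K_q[\mathrm{Gr}(2,n)]$ for $n\ge3$, $\mathbb K_q[\mathrm{Gr}(3,6)]$, $\mathbb K_q[\mathrm{Gr}(3,7)]$ and $\mathbb K_q[\mathrm{Gr}(3,8)]$ are quantum cluster algebras of types $A_{n-3}$, $D_4$, $E_6$ and $E_8$ respectively.*

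*Proof.* By Theorem 6, only the types remain to be identified. They are known from [Sc], and can be checked as follows.

For $k=2$ the mutable quiver is a path with $n-3$ vertices. For $k=3$, number the mutable boxes by $(2,j)\mapsto2j-1$ and $(1,j)\mapsto2j$. The arrows become $r+1\to r$ and $r\to r+2$. The following mutations, performed from left to right, produce Dynkin diagrams.

| $n$ | Mutations | Resulting graph | Type |
|---|---|---|---|
| 6 | 2 | path 1–2–3, with 4 joined to 2 | $D_4$ |
| 7 | 2, 4, 5 | path 1–2–5–4–6, with 3 joined to 5 | $E_6$ |
| 8 | 2, 4, 6, 7, 5, 2, 1 | path 3–5–1–2–7–6–8, with 4 joined to 1 | $E_8$ |

∎

**Remark 9.** For $k=2$ the square root of $q$ is unnecessary, as observed in [GL1]. To see this, first adjoin it. The labels of a Plücker seed form a triangulation of the $n$-gon, and they determine the seed by (1) and the condition on $\ker W$. Every triangulation other than the initial one has a quadrilateral with $p_1=1$ and diagonal $H_{24}$. By Proposition 3 and induction on the number of diagonals avoiding $1$, every triangulation therefore labels a Plücker seed. Each flip is covered by Proposition 3 in one of its two directions. So all cluster variables are Plücker coordinates and all exchanges are given by (Q3), which involves only integer powers of $q$.

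## 4. Quantum Schubert cells

Let $\lambda$ be a Young diagram in the $k\times(n-k)$ rectangle. Let $\mathbb K_q[\lambda]$ be the subalgebra of $\mathbb K_q[\mathrm M(k,n-k)]$ generated by the $X_{ij}$ with $(i,j)\in\lambda$. Up to interchanging $q$ and $q^{-1}$, these algebras are the quantum Schubert cells [LLR, Theorem 4.7]. As in [GL1], we take this as their definition.

Put $y=\Delta^{[1,k]}$, a normal element by (Q2). We use the dehomogenisation isomorphism of [KLR], in the form given in [LR] and [LL, §3].

**(Q4)** There is an isomorphism from $\mathbb K_q[\mathrm M(k,n-k)]$ onto the degree-zero part of $\mathbb K_q[\mathrm{Gr}(k,n)][y^{-1}]$. It sends the quantum minor with rows $S$ and columns $T$ to $\Delta^Iy^{-1}$, where $I=\bigl([1,k]\setminus(k+1-S)\bigr)\cup(k+T)$.

We identify the two algebras after rescaling every $X_{ij}$ by $q^{-1/2}$. An $m\times m$ minor then becomes $q^{-m/2}\Delta^Iy^{-1}$.

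Let $Y_{ij}$ be the largest quantum minor with consecutive rows and columns whose bottom right entry is $X_{ij}$. It corresponds to $I=I_{ij}$. The initial seed $\Sigma_\lambda$ has the variables $Y_v\in\mathbb K_q[\lambda]$ for $v\in\lambda$. A box $(i,j)$ is mutable when $(i+1,j+1)\in\lambda$, and its column is (4) with $e_\varnothing$ omitted. The quasi-commutation matrix has entries $\Lambda(e_v-e_\varnothing,e_w-e_\varnothing)$, which by (5) do not depend on $k$ and $n$. For $\lambda=(t,s)$ this is the seed of [GL1].

**Proposition 10.** *If $\lambda$ is the whole rectangle, then $\Sigma_\lambda$ is a quantum seed. Its cluster variables lie in $\mathbb K_q[\mathrm M(k,n-k)]$ and include every $X_{ij}$.*

*Proof.* By (1), the linear form $\Lambda(e_\varnothing,\cdot)$ defines a second grading on $\mathcal A$, and this grading has the same description in every seed. For $z$ of degree $d$ and second degree $m$, put
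$$z^\circ=q^{-dm/2}zy^{-d}.$$
By Theorem 6 and (Q4), $z^\circ\in\mathbb K_q[\mathrm M(k,n-k)]$.

In any seed of $\mathcal A$ we have $M(a)^\circ=M(a-d(a)e_\varnothing)$, where $d(a)$ is the degree of $M(a)$. The linear map $a\mapsto a-d(a)e_\varnothing$ has kernel $\mathbb Ze_\varnothing$. So $M(a)^\circ$ is the normalised monomial in the $x_v^\circ$ ($v\ne\varnothing$) with exponents $a_v$. The same map fixes each $b_v$, and $\Lambda(b_v,e_\varnothing)=0$. It follows that the $x_v^\circ$, together with $B$ without its row $\varnothing$, form a quantum seed. Applying $\circ$ to (2) shows that this construction commutes with mutation.

By Proposition 4, $\Delta^I$ is a cluster variable with second degree $c([1,k],I)=|I\setminus[1,k]|$. So $(\Delta^I)^\circ$ is the quantum minor corresponding to $I$. Thus the initial seed of $\mathcal A$ gives $\Sigma_\lambda$, and every quantum minor is a cluster variable of $\Sigma_\lambda$. ∎

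**Theorem 11.** *For every $\lambda$, the quantum Schubert cell $\mathbb K_q[\lambda]$ is the quantum cluster algebra of $\Sigma_\lambda$. In particular, the cell of $\mathrm{Gr}(2,n)$ with partition $(t,s)$ is a quantum cluster algebra of type $A_{s-1}$ (of rank zero if $s\le1$).*

*Proof.* Let $\mu\subseteq\mu'$ be Young diagrams. By (4), the columns at mutable boxes of $\mu$ are supported in $\mu$. So $\Sigma_\mu$ arises from $\Sigma_{\mu'}$ by freezing some variables and then deleting some whose rows are zero. Zero rows stay zero under mutation. Hence, by Proposition 10, every $\Sigma_\mu$ is a quantum seed, and its cluster variables are cluster variables of $\Sigma_{\mu'}$.

If $(i,j)\in\lambda$, then $\lambda$ contains the $i\times j$ rectangle. Proposition 10 for $\mathrm{Gr}(i,i+j)$ shows that $X_{ij}$ is a cluster variable of $\Sigma_\lambda$.

Conversely, let $z$ be a cluster variable of $\Sigma_\lambda$. It lies in $\mathbb K_q[\mathrm M(k,n-k)]$, by Proposition 10 for the whole rectangle. By the Laurent phenomenon, $Yz\in\mathbb K_q[\lambda]$ for some monomial $Y$ in the $Y_v$ with $v\in\lambda$. Adding the missing boxes row by row presents $\mathbb K_q[\mathrm M(k,n-k)]$ as an iterated Ore extension of the domain $\mathbb K_q[\lambda]$. It is therefore a free left $\mathbb K_q[\lambda]$-module with a basis containing $1$. Comparing coefficients in this basis gives $z\in\mathbb K_q[\lambda]$.

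For $\lambda=(t,s)$, the mutable quiver is the path $(1,1)\to\dots\to(1,s-1)$. ∎

**Remark 12.** For $\lambda=(t,s)$ the square root of $q$ is again unnecessary. By Remark 9, the cluster variables are quantum minors and the exchanges come from (Q3). The three products there have the same second degree, so the half-integer powers of $q$ introduced by $\circ$ cancel.
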